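\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{further}[theorem]{Further directions}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\setlist[enumerate]{label=(\alph*),itemsep=.1cm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Cm}{\mathbf{C}}
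\newcommand{\Dm}{\mathbf{D}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{One-sided cellular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ehrig and Tubbenhauer classified the simple modules of finite-dimensional relative cellular algebras. We prove their theorem for a larger class of algebras, in which the rows and columns of the cells are ordered, rather than the cells. No idempotents or two-sided ideals are needed, the cells may be affine, and finite-dimensionality is replaced by a chain condition that we show to be optimal.

The new class contains the restricted enveloping algebras and small quantum groups of all types. We prove that these are relative cellular only in rank one. We also obtain a version of tilting theory without a partial order.
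\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A well-chosen basis of an algebra can determine all of its simple modules. The model case is that of the \emph{cellular algebras} of Graham--Lehrer \cite{GL96}. Their basis is divided into square cells indexed by a poset $\X$. Each cell gives a module with a bilinear form, and the non-zero forms index the simple modules. Later versions omit the anti-involution \cite{DR98}, or put an algebra in place of the ground field inside each cell \cite{KX12,GW15,TV23,Tu24}; see also \cite{Br23}. All of these rest on a partial order on the cells and on the two-sided ideals that it defines.

The \emph{relative cellular algebras} of Ehrig--Tubbenhauer \cite{ET21} have one order on $\X$ for each member of a set of orthogonal idempotents. The main theorem about them, \cite[Theorem 3.17]{ET21}, says that the Graham--Lehrer classification survives if $\X$ is finite. Its proof goes through projective modules. It uses finite-dimensionality over a field, and an axiom linking the idempotents to the orders, called (R3) below. One of the main examples is the restricted enveloping algebra of $\mathfrak{sl}_2$. Affine cells, tilting theory and higher rank are left open in \cite[Further directions 2.5, 2.27 and 4.13]{ET21}.

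In this paper we order the set of all \emph{columns} of all cells, and ask left multiplication to be triangular for this order. We do the same with rows and right multiplication. Columns of different cells may interleave, and columns of the same cell may be comparable. So we only have filtrations by one-sided ideals, and a cell need not be a subquotient of the algebra or of any idempotent truncation. Nevertheless, the classification of simple modules holds.

\subsection*{The results in brief}

\begin{enumerate}[label=(\roman*)]
\item Section \ref{sec:def} introduces \emph{one-sided cell data}. Cellular, affine cellular, sandwich cellular and relative cell data are special cases.

\item Section \ref{sec:simple} contains the main result, Theorem \ref{thm:main}. Over any commutative ring, and for any $\X$, the cell modules yield pairwise non-isomorphic simple modules, and we characterize the simple modules that arise. All of them arise if the order on the columns is well-founded, and no weaker condition on the order suffices (Proposition \ref{prop:sharp}). We also extend the reciprocity law of \cite{ET21} under a sufficient condition (Theorem \ref{thm:bgg}). Some condition is needed: without (R3) the classification stays true, but the Cartan matrix can be indefinite (Proposition \ref{prop:indefinite}).

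\item In Section \ref{sec:lie} we show that restricted enveloping algebras and small quantum groups are one-sided cellular in all types. In rank at least two they are not even Morita equivalent to relative cellular algebras (Theorem \ref{thm:notrel}). Thus, they cannot be reached from \cite{ET21} by a better choice of basis.

\item In Section \ref{sec:tilt} we construct one-sided cell data for endomorphism algebras of tilting objects, assuming only that standard and costandard objects are orthogonal.
\end{enumerate}

\begin{remark}
Several ingredients are borrowed. Cell modules and their forms come from \cite{GL96}, and algebras inside cells from \cite{KX12,GW15,TV23}. Choosing a minimal cell that acts non-trivially is the familiar apex argument, see e.g.\ \cite{TV23,Tu24}. For infinite $\X$, Green \cite{Gr99} classified the smooth absolutely simple modules of completed cellular algebras. The simple modules and the reciprocity law for the algebras in Section \ref{sec:lie} are known by graded methods \cite{HN91,BT18}, and their degree zero parts are cellular by \cite{BT17}. What we add there is a cell structure on the whole algebra, and the proof that no relative one exists.
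\end{remark}

\subsection*{Conventions}

We work over a commutative unital ring $\K$. Algebras are associative, and need not be unital unless we say so. Modules are left modules of any size, and are unital if the algebra is. An $A$-module $L$ is simple if $L\neq0$ and $Av=L$ for all $0\neq v\in L$. A poset is \emph{well-founded} if each non-empty subset has a minimal element.

\section{One-sided cellularity}\label{sec:def}

\subsection{A generalization of relative cellularity}

\begin{definition}\label{def:datum}
A \emph{one-sided cell datum} for an algebra $A$ consists of the following.
\begin{enumerate}
\item A set $\X$ and, for each $\lambda\in\X$, a unital algebra $B_\lambda$, non-empty sets $\M(\lambda)$ of \emph{rows} and $\N(\lambda)$ of \emph{columns}, and injective linear maps $C_{S,T}=C^\lambda_{S,T}\colon B_\lambda\to A$ such that
\[
A=\bigoplus_{\lambda\in\X}\ \bigoplus_{S\in\M(\lambda),\,T\in\N(\lambda)}C_{S,T}(B_\lambda).
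\]

\item Partial orders $<$ on $\M=\coprod_\lambda\M(\lambda)$ and on $\N=\coprod_\lambda\N(\lambda)$, whose restrictions to each single $\M(\lambda)$ and $\N(\lambda)$ are well-founded. (This is automatic when these sets are finite.)
\end{enumerate}
Write $A(\bullet,<T)$ for the sum of the images of all $C^\mu_{U,V}$ with $V<T$, where $\mu$ and $U$ are arbitrary. Define $A(<S,\bullet)$, $A(\bullet,\leq T)$ etc.\ in the same way. We require, for all $a\in A$ and $b\in B_\lambda$, that
\begin{align}
a\,C_{S,T}(b)&\in{\textstyle\sum_{S'\in\M(\lambda)}}\,C_{S',T}\big(l_a(S',S)\,b\big)+A(\bullet,<T),\label{eq:left}\\
C_{S,T}(b)\,a&\in{\textstyle\sum_{T'\in\N(\lambda)}}\,C_{S,T'}\big(b\,r_a(T,T')\big)+A(<S,\bullet).\label{eq:right}
\end{align}
Here the sums are finite, $l_a(S',S)\in B_\lambda$ is independent of $T$ and $b$, and $r_a(T,T')\in B_\lambda$ is independent of $S$ and $b$.
\end{definition}

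We call the datum \emph{plain} if $B_\lambda=\K$ for all $\lambda$, and then write $C_{S,T}$ for the basis element $C_{S,T}(1)$. A plain datum is \emph{involutive} if $\M(\lambda)=\N(\lambda)$ for all $\lambda$, the two orders agree, and $C_{S,T}^\star=C_{T,S}$ defines an anti-automorphism. In this case \eqref{eq:right} follows from \eqref{eq:left}, with $r_a(T,T')=l_{a^\star}(T',T)$. An algebra with an involutive datum is called \emph{one-sided cellular}.

Let us recall \cite[Definition 2.1]{ET21}. A relative cellular algebra over a field has a basis $C^\lambda_{S,T}$, with $\lambda\in\X$ and $S,T$ in a finite set $\M(\lambda)$, and an anti-involution $\star$ exchanging $S$ and $T$. It also has a set $\E$ of orthogonal $\star$-fixed idempotents, an order $<_\eps$ on $\X$ for each $\eps\in\E$, and a map $\M\to\E$, $S\mapsto\eps_S$. With $A(<_\eps\lambda)$ the span of the cells $\mu<_\eps\lambda$, the axioms are:
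\begin{enumerate}[label=(R\arabic*)]
\item $\eps C^\lambda_{S,T}=\delta_{\eps,\eps_S}C^\lambda_{S,T}$.
\item $aC^\lambda_{S,T}\in\sum_{S'}l_a(S',S)C^\lambda_{S',T}+A(<_{\eps_T}\lambda)\eps_T$, with scalars independent of $T$.
\item $\eps A\eps\,C^\lambda_{S,T}\subset A(\leq_\eps\lambda)$.
\end{enumerate}

\begin{proposition}\label{prop:relative}
Suppose that $A$ has the data above, and satisfies (R1) and (R2). Then $A$ is one-sided cellular for the order
\[
V<T\quad\Longleftrightarrow\quad\eps_V=\eps_T\text{ and }\mu<_{\eps_T}\lambda,\qquad V\in\M(\mu),\ T\in\M(\lambda).
\]
\end{proposition}

\begin{proof}
Applying $\star$ to (R1) shows that $A(<_{\eps_T}\lambda)\eps_T=A(\bullet,<T)$. So (R2) is \eqref{eq:left}.
\end{proof}

\subsection{Cell modules}

Fix an algebra $A$ with a one-sided cell datum. By \eqref{eq:left} and transitivity, $A(\bullet,\leq T)$ and $A(\bullet,<T)$ are left ideals. For $T\in\N(\lambda)$, the rule $C_{S,T}(b)\mapsto m_Sb$ identifies their quotient with the free right $B_\lambda$-module
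\[
\Delta(\lambda)={\textstyle\bigoplus_{S\in\M(\lambda)}}\,m_SB_\lambda,\qquad a\,m_Sb={\textstyle\sum_{S'}}\,m_{S'}l_a(S',S)b.
\]
This $A$-$B_\lambda$-bimodule does not depend on $T$, and we call it a \emph{cell module}. In the same way, the right ideals $A(\leq S,\bullet)\supset A(<S,\bullet)$ give a $B_\lambda$-$A$-bimodule
\[
\Delta'(\lambda)={\textstyle\bigoplus_{T\in\N(\lambda)}}\,B_\lambda n_T,\qquad bn_T\,a={\textstyle\sum_{T'}}\,b\,r_a(T,T')n_{T'}.
\]
For $S\in\M$, not necessarily in $\M(\lambda)$, let $\Delta(\lambda)_{\leq S}$ be the sum of the $m_{S'}B_\lambda$ with $S'\in\M(\lambda)$ and $S'\leq S$. We use similar notation for $<$ and for $\Delta'(\lambda)$.

The axiom for right multiplication constrains the left cell modules, and vice versa:

\begin{lemma}\label{lem:tri}
For all $\lambda,\mu\in\X$, $S\in\M(\mu)$, $T\in\N(\mu)$ and $b\in B_\mu$ we have
\[
C^\mu_{S,T}(b)\,\Delta(\lambda)\subset\Delta(\lambda)_{\leq S},\qquad\Delta'(\lambda)\,C^\mu_{S,T}(b)\subset\Delta'(\lambda)_{\leq T}.
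\]
\end{lemma}

\begin{proof}
The element $C^\mu_{S,T}(b)m_Ub'$ is read off from column $V$ of $C^\mu_{S,T}(b)C^\lambda_{U,V}(b')$. This product lies in the right ideal $A(\leq S,\bullet)$, which gives the first inclusion. The second is symmetric.
\end{proof}

\subsection{First examples}

\begin{example}
Suppose both orders are pulled back from one order on $\X$. Then the error terms in \eqref{eq:left} and \eqref{eq:right} are the same two-sided ideal. This case contains cellular \cite{GL96}, standardly based \cite{DR98}, affine cellular \cite{KX12} and sandwich cellular \cite{TV23,Tu24} algebras. Using the orders of Proposition \ref{prop:relative} together with arbitrary $B_\lambda$ gives an affine version of relative cellularity.
\end{example}

\begin{example}\label{ex:small}
Let $\K$ be a field and $A=\K\langle x,y\rangle/(x^2,y^2,yx)$, with $x^\star=y$. Take a single cell $C_{S,T}=x^Sy^T$, where $S,T\in\{0,1\}$ and $1$ is declared smaller than $0$. This is an involutive datum. The algebra is local, and its one-dimensional simple module occurs twice in the cell module.

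The algebra $A$ is not relative cellular. Four cells of size one would force the anti-involution to be the identity, although $xy\neq yx$. One cell of size two is impossible since relative cell modules satisfy $[\Delta(\lambda):L(\lambda)]=1$, by \cite[Proposition 3.20]{ET21}.
\end{example}

\section{Simple and projective modules}\label{sec:simple}

\subsection{Simple quotients of cell modules}

\begin{lemma}\label{lem:pairing}
There is a pairing $\phi=\phi^\lambda\colon\Delta'(\lambda)\times\Delta(\lambda)\to B_\lambda$, left $B_\lambda$-linear in the first variable and right $B_\lambda$-linear in the second, with $\phi(ya,z)=\phi(y,az)$ for $a\in A$, and
\begin{align}
C^\lambda_{S,T}(b)\,z&\in m_S\,b\,\phi(n_T,z)+\Delta(\lambda)_{<S},\label{eq:actl}\\
y\,C^\lambda_{S,T}(b)&\in\phi(y,m_S)\,b\,n_T+\Delta'(\lambda)_{<T}.\label{eq:actr}
\end{align}
For an involutive datum the Gram matrix $(\phi(n_T,m_U))_{T,U}$ is symmetric.
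\end{lemma}

\begin{proof}
All indices below belong to $\lambda$. By \eqref{eq:left} and \eqref{eq:right}, the $(S,V)$-component of $C_{S,T}(b)C_{U,V}(b')$ is
\[
l_{C_{S,T}(b)}(S,U)\,b'=b\,r_{C_{U,V}(b')}(T,V).
\]
For $b=b'=1$ the left side is independent of $V$ and the right side is independent of $S$. Call this element $\phi_{T,U}$. Taking only $b'=1$ gives $l_{C_{S,T}(b)}(S,U)=b\phi_{T,U}$, so the component is $b\phi_{T,U}b'$ in general. Put $\phi(bn_T,m_Ub')=b\phi_{T,U}b'$. Then \eqref{eq:actl} and \eqref{eq:actr} follow from Lemma \ref{lem:tri}.

Next, consider the $(S,V)$-component of $C_{S,T}(1)\,a\,C_{U,V}(1)$. Expand $aC_{U,V}(1)$ by \eqref{eq:left}. The error term does not contribute, because $A(\bullet,<V)$ is a left ideal. So the component is $\phi(n_T,am_U)$. Expanding $C_{S,T}(1)a$ instead gives $\phi(n_Ta,m_U)$.

In the involutive case, applying $\star$ to $C_{S,T}C_{U,V}$ shows that $\phi_{T,U}=\phi_{U,T}$.
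\end{proof}

For cellular and relative cellular algebras the error terms in \eqref{eq:actl} and \eqref{eq:actr} vanish. Here they need not: in Example \ref{ex:small} we have $C_{0,0}m_1=m_1$, while $\phi(n_0,m_1)=0$.

Let $Q$ be a simple $B_\lambda$-module, and put $\Delta(\lambda,Q)=\Delta(\lambda)\otimes_{B_\lambda}Q=\bigoplus_Sm_S\otimes Q$. The pairing induces $\phi\colon\Delta'(\lambda)\times\Delta(\lambda,Q)\to Q$. By Lemma \ref{lem:pairing},
\[
\rad(\lambda,Q)=\{z\in\Delta(\lambda,Q)\mid\phi(y,z)=0\text{ for all }y\in\Delta'(\lambda)\}
\]
is an $A$-submodule.

\begin{definition}
Let $\X_0$ be the set of pairs $(\lambda,Q)$, with $Q$ a simple $B_\lambda$-module up to isomorphism, such that $\phi^\lambda(n_T,m_U)Q\neq0$ for some $T,U$. For such a pair put
\[
L(\lambda,Q)=\Delta(\lambda,Q)/\rad(\lambda,Q).
\]
For a plain datum over a field we omit $Q$, so that $\X_0=\{\lambda\mid\phi^\lambda\neq0\}$.
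\end{definition}

\begin{proposition}\label{prop:head}
Let $(\lambda,Q)\in\X_0$. Then $Az=\Delta(\lambda,Q)$ for all $z\notin\rad(\lambda,Q)$. Hence, $L(\lambda,Q)$ is simple, and it is the only simple quotient of $\Delta(\lambda,Q)$.
\end{proposition}

\begin{proof}
Choose $T$ with $t=\phi(n_T,z)\neq0$, so that $B_\lambda t=Q$. By \eqref{eq:actl},
\[
C_{S,T}(b)z\in m_S\otimes bt+{\textstyle\sum_{S'<S}}\,m_{S'}\otimes Q.
\]
Induction on $S$ in the well-founded set $\M(\lambda)$ gives $m_S\otimes Q\subset Az$ for all $S$.
\end{proof}

\subsection{Supports}

For a module $L$, let $\row(L)\subset\M$ be the set of rows $S$ such that some $C_{S,T}(b)$ acts non-trivially on $L$. Let $\col(L)\subset\N$ be the analogous set of columns. These depend only on the isomorphism class of $L$.

For $L=L(\lambda,Q)$, $S\in\M(\lambda)$ and $T\in\N(\lambda)$, we have $\K$-linear maps
\[
\iota_S\colon Q\to L,\quad t\mapsto m_S\otimes t,\qquad\qquad\pi_T\colon L\to Q,\quad v\mapsto\phi(n_T,v).
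\]
The images of the $\iota_S$ span $L$, and the kernels of the $\pi_T$ intersect in zero.

\begin{lemma}\label{lem:support}
Let $L=L(\lambda,Q)$ with $(\lambda,Q)\in\X_0$.
\begin{enumerate}
\item The set $\row(L)$ has a minimal element. Every minimal element $S$ lies in $\M(\lambda)$, and satisfies $\iota_S\neq0$ and
\begin{equation}\label{eq:rankone}
C_{S,T}(b)v=\iota_S\big(b\,\pi_T(v)\big)\qquad\text{for all }T\in\N(\lambda),\ b\in B_\lambda,\ v\in L.
\end{equation}
\item The set $\col(L)$ has a minimal element.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). The set $I=\{S\in\M(\lambda)\mid\iota_S\neq0\}$ is non-empty and well-founded. By Lemma \ref{lem:tri}, each element of $\row(L)$ is $\geq$ an element of $I$, and so $\geq$ a minimal one. If $S$ is minimal in $I$, then the error term in \eqref{eq:actl} vanishes in $L$, which gives \eqref{eq:rankone}. Since $Q$ is simple and some $\pi_T$ is non-zero, this shows that $S\in\row(L)$. It follows that $I$ and $\row(L)$ have the same minimal elements.

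(b). Let $J=\{T\in\N(\lambda)\mid\pi_T\neq0\}$. We have $\pi_V(av)=\phi(n_Va,v)$ for $a\in A$. So, by Lemma \ref{lem:tri}, each element of $\col(L)$ is $\geq$ an element of $J$. Let $T$ be minimal in $J$. Then \eqref{eq:actr} gives
\[
\pi_V\big(C_{S,T}(b)v\big)=\phi(n_V,m_S)\,b\,\pi_T(v).
\]
This is non-zero for suitable $V,S,b,v$, because $(\lambda,Q)\in\X_0$. Thus, $T$ lies in $\col(L)$ and is minimal there.
\end{proof}

\subsection{Classification of simples}

\begin{theorem}\label{thm:main}
Let $A$ be an algebra over a commutative ring with a one-sided cell datum.
\begin{enumerate}
\item The modules $L(\lambda,Q)$, for $(\lambda,Q)\in\X_0$, are simple and pairwise non-isomorphic.
\item A simple $A$-module $L$ is isomorphic to one of them if and only if $\col(L)$ has a minimal element.
\item If $\N$ is well-founded, then $(\lambda,Q)\mapsto L(\lambda,Q)$ is a bijection from $\X_0$ to the set of isomorphism classes of simple $A$-modules.
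\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Simplicity} is Proposition \ref{prop:head}.
\medskip

\noindent\emph{Non-redundancy.} Let $f\colon L(\lambda,Q)\to L(\lambda',Q')$ be an isomorphism, and let $S$ be a minimal element of the common row support. By Lemma \ref{lem:support}, $S$ lies in both $\M(\lambda)$ and $\M(\lambda')$. So $\lambda=\lambda'$.

Choose $T$ and $v$ with $t=\pi_T(v)\neq0$, and put $t'=\pi_T(f(v))\in Q'$. Both $Q$ and $Q'$ are simple, and both maps $\iota_S$ are non-zero. So \eqref{eq:rankone} gives, for $b\in B_\lambda$,
\[
bt=0\iff C_{S,T}(B_\lambda b)v=0\iff C_{S,T}(B_\lambda b)f(v)=0\iff bt'=0.
\]
Hence, $t'\neq0$, and $Q=B_\lambda t\cong B_\lambda t'=Q'$. This proves (a).
\medskip

\noindent\emph{Completeness.} One direction of (b) is Lemma \ref{lem:support}(b). For the other, let $L$ be simple and let $T\in\N(\lambda)$ be minimal in $\col(L)$. Write $B=B_\lambda$. Since $A(\bullet,<T)$ annihilates $L$, each $v\in L$ defines an $A$-module map
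\[
h_v\colon\Delta(\lambda)\to L,\qquad m_Sb\mapsto C_{S,T}(b)v,
\]
and not all of these are zero. Make $\Hom_A(\Delta(\lambda),L)$ a left $B$-module by $(bh)(z)=h(zb)$, and let $Q\neq0$ be the submodule generated by all $h_v$. We claim that $Q$ is simple.

Choose $S\in\M(\lambda)$ minimal such that $h(m_SB)\neq0$ for some $h\in Q$. Then all elements of $Q$ vanish on $\Delta(\lambda)_{<S}$, and
\[
Q_0=\{h\in Q\mid h(m_SB)=0\}
\]
is a proper $B$-submodule of $Q$. For $h\in Q$, $z\in\Delta(\lambda)$ and $b\in B$, formula \eqref{eq:actl} yields
\[
h_{h(z)}(m_Sb)=h\big(C_{S,T}(b)z\big)=h\big(m_Sb\,\phi(n_T,z)\big)=\big(\phi(n_T,z)h\big)(m_Sb).
\]
In other words,
\begin{equation}\label{eq:key}
h_{h(z)}-\phi(n_T,z)h\in Q_0.
\end{equation}
If $h\neq0$, then $h$ is onto $L$, so every $h_v$ has the form $h_{h(z)}$. Therefore $Q=Bh+Q_0$ for every non-zero $h\in Q$. A non-zero $h\in Q_0$ would give $Q=Q_0$, which is false. Thus, $Q_0=0$ and $Q$ is simple.

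Now \eqref{eq:key} reads $h_{h(z)}=\phi(n_T,z)h$. As some $h_v$ is non-zero, we get $(\lambda,Q)\in\X_0$. Evaluation $z\otimes h\mapsto h(z)$ is a non-zero map $\Delta(\lambda,Q)\to L$, so $L\cong L(\lambda,Q)$ by Proposition \ref{prop:head}. This proves (b). Part (c) follows, since $\col(L)\neq\emptyset$ for simple $L$.
\end{proof}

In the setting of \cite{ET21} we obtain the following. It specializes to \cite[Theorem 3.17]{ET21} when $\X$ is finite and (R3) holds.

\begin{corollary}\label{cor:relative}
Let $A$ satisfy (R1) and (R2), with $\X$ of any cardinality. The $L(\lambda)$, for $\lambda\in\X_0$, are simple and pairwise non-isomorphic. A simple module $L$ is one of them if and only if, for some $\eps\in\E$, the set
\[
\{\lambda\in\X\mid C^\lambda_{S,T}\,\eps L\neq0\text{ for some }S,T\}
\]
has a $<_\eps$-minimal element. The list is complete if each $<_\eps$ is well-founded, or if each $\eps A\eps$ is finite-dimensional.
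\end{corollary}

\begin{proof}
Combine Proposition \ref{prop:relative} and Theorem \ref{thm:main}. For the last case, note that every column $T$ with $\eps_T=\eps$ gives a basis element $C_{T,T}\in\eps A\eps$.
\end{proof}

\begin{corollary}\label{cor:fd}
Let $A$ be unital and finite-dimensional over a field, with a plain datum. Then the $L(\lambda)$ are absolutely simple of dimension $\rk\phi^\lambda$. Moreover, $A$ is semisimple if and only if all Gram matrices are square and invertible.
\end{corollary}

\begin{proof}
The construction of $L(\lambda)$ commutes with field extensions. So the largest semisimple quotient of $A$ has dimension $\sum_\lambda(\rk\phi^\lambda)^2$, whereas $\dim A=\sum_\lambda|\M(\lambda)||\N(\lambda)|$.
\end{proof}

\subsection{The chain conditions are needed}

One would like Theorem \ref{thm:main}(c) with no condition on $\N$. This is false already for the cellular algebra $\K[x]$ with cells $1>x>x^2>\cdots$, see \cite{KX98} and \cite[Section 1.2]{Gr99}. The same idea shows that well-foundedness is exactly the right condition on the order.

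\begin{proposition}\label{prop:sharp}
Let $\K$ be a field, and fix a poset $\M=\coprod_{\lambda\in\X}\M(\lambda)$ as in Definition \ref{def:datum}. The following are equivalent.
\begin{enumerate}
\item The poset $\M$ is well-founded.
\item For every algebra with an involutive datum on $\M$, every simple module is some $L(\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem \ref{thm:main} shows that (a) implies (b). Suppose that $T_1>T_2>\cdots$ is an infinite chain. On the vector space with basis $C_{S,T}$ define
\[
C_{T_i,T_i}C_{T_j,T_j}=C_{T_{i+j},T_{i+j}},
\]
and let all other products of basis elements be zero. This is the product of $x\K[x]$ and an algebra with zero multiplication. It has an involutive datum with all $l_a=0$, so $\X_0=\emptyset$. But $x\mapsto1$ defines a simple module.
\end{proof}

Adjoining a unit, as a new cell above all others, makes this counterexample unital. The local condition in Definition \ref{def:datum}(b) cannot be omitted either:

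\begin{example}
Let $A=\mathbb{C}\langle x,y\rangle/(yx-xy-x+1)$, with the single cell $C_{S,T}=x^Sy^T$ and the order $0>1>2>\cdots$. Then \eqref{eq:left} and \eqref{eq:right} hold, with error terms $Ay^{T+1}$ and $x^{S+1}A$. The cell module is $\mathbb{C}[x]$, where $y$ acts as $(x-1)\frac{d}{dx}$, and $\phi(n_T,z)=(y^Tz)(0)$. This is non-zero if $T$ is the order of vanishing of $z\neq0$ at $0$. So the radical of $\phi$ is zero, and yet $(x-1)\mathbb{C}[x]$ is a proper submodule.
\end{example}

\subsection{Reciprocity laws}

For the rest of this section, $A$ is unital and finite-dimensional over a field, and the datum is plain. Let $P(\lambda)$ be the projective cover of $L(\lambda)$. The Cartan and decomposition matrices are
\[
\Cm=\big([P(\lambda):L(\mu)]\big)_{\lambda,\mu\in\X_0},\qquad\Dm=\big([\Delta(\nu):L(\lambda)]\big)_{\nu\in\X,\,\lambda\in\X_0}.
\]

We say that two columns are in the same \emph{layer} if they belong to the same $\N(\nu)$, and have the same strictly smaller and the same strictly larger elements in $\N$. Write $V\preceq T$ if $V<T$, or if $V$ and $T$ are in the same layer. This is a preorder whose equivalence classes are the layers.

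\begin{definition}
The \emph{core} of the datum is the subalgebra
\[
A^\circ=\{a\in A\mid C_{S,T}\,a\in A(\bullet,\preceq T)\text{ for all }S,T\}.
\]
\end{definition}

The name is taken from \cite{BT17,ET21}. As we will see, $A^\circ$ contains the algebras called cores there.

\begin{theorem}\label{thm:bgg}
\leavevmode
\begin{enumerate}
\item For an idempotent $e\in A^\circ$, the module $Ae$ has a filtration by cell modules in which $\Delta(\nu)$ occurs $\dim\Delta'(\nu)e$ times.
\item Suppose that the datum is involutive, and that each $P(\lambda)$ is isomorphic to $Ae$ for an idempotent $e\in A^\circ$. Then $P(\lambda)$ has a filtration by cell modules in which $\Delta(\nu)$ occurs $[\Delta(\nu):L(\lambda)]$ times. In particular, $\Cm=\Dm^{\mathrm{T}}\Dm$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a). List the layers $\tau_1,\dots,\tau_k$ with smaller ones first, and let $I_i$ be the span of the columns in $\tau_1\cup\dots\cup\tau_i$. These are left ideals with $I_ie\subset I_i$. So the $I_ie$ filter $Ae$, with subquotients $(I_i/I_{i-1})e$.

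Let $\tau_i\subset\N(\nu)$. Then $I_i/I_{i-1}=\bigoplus_{T\in\tau_i}\Delta(\nu)$. Right multiplication by $e$ is given by an idempotent matrix $\theta$ of $A$-endomorphisms of $\Delta(\nu)$. By \eqref{eq:right}, its component from the summand $T$ to the summand $V$ satisfies
\[
\theta_{T,V}(m_S)\in r_e(T,V)\,m_S+\Delta(\nu)_{<S}\qquad\text{for all }S.
\]
The $A$-endomorphisms that are the sum of a scalar and a strictly triangular map form an algebra. The strictly triangular ones form a nilpotent ideal in it. Therefore the scalar part $\theta_0=(r_e(T,V))_{T,V\in\tau_i}$ of $\theta$ is idempotent. The matrix $g=\theta\theta_0+(1-\theta)(1-\theta_0)$ has scalar part $1$, so it is invertible, and $\theta g=g\theta_0$. Thus,
\[
(I_i/I_{i-1})e\cong\Delta(\nu)^{\oplus\rk\theta_0}.
\]
Finally, as $e\in A^\circ$, it acts on $\Delta'(\nu)$ by a block triangular idempotent matrix. The diagonal blocks are the $\theta_0$ for the layers in $\N(\nu)$. So their ranks add up to $\dim\Delta'(\nu)e$.

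(b). Let $P(\lambda)\cong Ae$. The form $\phi^\lambda$ is non-degenerate on $L(\lambda)$, and $e^\star$ is adjoint to $e$. So the primitive idempotent $e^\star$ acts non-trivially on $L(\lambda)$, and $Ae^\star\cong P(\lambda)$. By Corollary \ref{cor:fd} we get $\dim\Delta'(\nu)e=\dim e^\star\Delta(\nu)=[\Delta(\nu):L(\lambda)]$.
\end{proof}

For a relative cellular algebra, applying $\star$ to (R3) gives $\bigoplus_\eps\eps A\eps\subset A^\circ$. Since $\sum_\eps\eps=1$, Theorem \ref{thm:bgg} recovers the formula $\Cm=\Dm^{\mathrm{T}}\Dm$ of \cite[Theorem 3.23]{ET21}. In contrast to the classification, this formula does depend on (R3).

\begin{proposition}\label{prop:indefinite}
Over every field there is a $56$-dimensional algebra satisfying (R1) and (R2) whose Cartan matrix is indefinite. So it is one-sided cellular, but $\Cm=\Dm^{\mathrm{T}}\Dm$ fails for every datum on it. In particular, it is not relative cellular.
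\end{proposition}

\begin{proof}
Let $H=\K^5$, with primitive idempotents $e_1,e_2,f_1,f_2,g$. Put $\eps_1=e_1+e_2$, $\eps_2=f_1+f_2$ and $\eps_3=g$. We first build an $H$-bimodule $J$ out of three cells $k=1,2,3$. Let $\M(1)=\M(3)=\{1,2\}$ and $\M(2)=\{1,2,3\}$, and attach $\eps_s$ to the index $s$. Set
\[
(h^1_1,h^1_2)=(h^3_1,h^3_2)=(e_1,f_1),\qquad(h^2_1,h^2_2,h^2_3)=(e_2,f_2,g).
\]
The bimodule $J$ has the following $17$ basis elements:
\begin{align*}
&C^k_{s,t}\in h^k_sJh^k_t&&\text{for }s,t\in\M(k)\text{ with }\{s,t\}\neq\{1,2\},\\
&x_{ij}\in e_iJf_j,\quad x_{ij}^\star\in f_jJe_i&&\text{for }(i,j)\in\{(1,1),(1,2),(2,1)\}.
\end{align*}
Let $\star$ exchange $C^k_{s,t}$ with $C^k_{t,s}$, and $x_{ij}$ with $x_{ij}^\star$. Complete the cells by
\[
C^1_{1,2}=x_{11}+x_{12},\qquad C^2_{1,2}=x_{11}+x_{12}+x_{21},\qquad C^3_{1,2}=x_{11}+x_{21},
\]
and $C^k_{2,1}=(C^k_{1,2})^\star$. The $C^k_{s,t}$ form a basis of $J$. Order the cells by $3<2<1$ for $\eps_1$, and by $1<2<3$ for $\eps_2$ and $\eps_3$. We have
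\begin{align*}
e_2C^1_{1,2}&=0,&e_2C^2_{1,2}=e_2C^3_{1,2}&=C^2_{1,2}-C^1_{1,2},\\
f_2C^3_{2,1}&=0,&f_2C^2_{2,1}=f_2C^1_{2,1}&=C^2_{2,1}-C^3_{2,1}.
\end{align*}
Hence, modulo the $C^{k'}_{s,t}$ with $k'<_{\eps_t}k$, each $C^k_{s,t}$ is fixed by left multiplication with $h^k_s$, and is killed by the other four primitive idempotents. This rule does not depend on $t$.

Let $A=H\oplus J^{\oplus3}$, where $J^{\oplus3}$ is an ideal of square zero and $\star$ fixes $H$. Its cells are the nine cells of $J^{\oplus3}$ and the five primitive idempotents of $H$. Put the latter above the former in all three orders. Then (R1) and (R2) hold. The principal submatrix of $\Cm=(\dim hAh')_{h,h'}$ for $e_2,f_2,g$ is
\[
\begin{pmatrix}4&0&3\\0&4&3\\3&3&4\end{pmatrix},
\]
which has determinant $-8$.
\end{proof}

\begin{further}
The hypothesis of Theorem \ref{thm:bgg}(b) is only shown to be sufficient. We do not have a necessary and sufficient condition for reciprocity.
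\end{further}

\section{An extended example I: Restricted enveloping algebras and small quantum groups}\label{sec:lie}

From now on $\K$ is a field.

\subsection{The cell datum of a triangular decomposition}

Let $A$ be a unital $\Z$-graded algebra with graded unital subalgebras $A^-$, $H$ and $A^+$. As in \cite{BT18}, we assume:
\begin{itemize}
\item Multiplication $A^-\otimes H\otimes A^+\to A$ is bijective, and $A^\pm H=HA^\pm$.
\item The algebra $H$ lies in degree zero. The algebras $A^+$ and $A^-$ are finite-dimensional, lie in degrees $\geq0$ and $\leq0$ respectively, and have $A^\pm_0=\K$.
\end{itemize}
We allow $H$ to be infinite-dimensional. Fix homogeneous bases $\mathcal{B}^\pm$ of $A^\pm$, and a decomposition $H=\bigoplus_{\lambda\in\X}\mathrm{Mat}_{k_\lambda}(B_\lambda)$ with matrix units $e^\lambda_{ij}$. Put
\[
\M(\lambda)=\mathcal{B}^-\times\{1,\dots,k_\lambda\},\quad\N(\lambda)=\{1,\dots,k_\lambda\}\times\mathcal{B}^+,\quad C^\lambda_{(x,i),(j,y)}(b)=x\,be^\lambda_{ij}\,y.
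\]
Regardless of the cells involved, let $(x',i')<(x,i)$ if $\deg x'<\deg x$, and let $(j',y')<(j,y)$ if $\deg y'>\deg y$.

\begin{proposition}\label{prop:triangular}
This is a one-sided cell datum. If it is plain, then $A_0\subset A^\circ$, and each indecomposable projective module is isomorphic to $Ae$ for an idempotent $e\in A^\circ$.
\end{proposition}

\begin{proof}
Let $T=(j,y)$ and $d=\deg y$, so that $A(\bullet,<T)=A^-HA^+_{>d}$. For $a\in A$ write
\[
ax\in{\textstyle\sum_{x'\in\mathcal{B}^-}}\,x'h_{x'}+A^-HA^+_{>0},\qquad h_{x'}\in H.
\]
Multiply on the right by $be^\lambda_{ij}y$. Since $A^+_{>0}H=HA^+_{>0}$, the second term lands in $A^-HA^+_{>d}$. This gives \eqref{eq:left}, where $l_a((x',i'),(x,i))$ is the $(i',i)$-entry of the $\lambda$-component of $h_{x'}$. The proof of \eqref{eq:right} is symmetric.

The layer of $T$ consists of the $(j',y')\in\N(\lambda)$ with $\deg y'=d$. For $a\in A_0$ we have $ya\in HA^+_d+A^-HA^+_{>d}$ by degrees. Multiplying on the left by $xe^\lambda_{ij}$ shows that $a\in A^\circ$. Lastly, in a finite-dimensional $\Z$-graded algebra the primitive idempotents of $A_0$ are primitive in $A$, by \cite[Proposition 5.8]{GG82}.
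\end{proof}

\subsection{The algebras}

Fix an irreducible root system with $r$ positive roots. Let $\Lambda$ be its weight lattice, $W$ its Weyl group, $\omega_i$ the fundamental weights, and $\rho=\sum_i\omega_i$. We treat two cases together.
\begin{itemize}
\item \emph{Modular case.} The field $\K$ is algebraically closed of any characteristic $\ell>0$, and $\uu$ is the restricted enveloping algebra of the Lie algebra of the simply connected simple group.
\item \emph{Quantum case.} The field is $\mathbb{C}$, and $\ell\geq3$ is odd, and prime to $3$ in type $G_2$. The algebra $\uu$ is the small quantum group \cite{Lu90} at a primitive $\ell$th root of unity, with $K_i^\ell=1$.
\end{itemize}
Grade $\uu$ by the height of roots. The PBW theorem gives a triangular decomposition $\uu^-\otimes H\otimes\uu^+$ with $\dim\uu^\pm=\ell^r$ and $H=\bigoplus_{\lambda\in\Lambda/\ell\Lambda}\K1_\lambda$. The Chevalley anti-involution $\star$ fixes $H$ pointwise, reverses degrees, and exchanges $\uu^+$ and $\uu^-$. Taking $\mathcal{B}^-=(\mathcal{B}^+)^\star$ in Proposition \ref{prop:triangular}, we get:

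\begin{corollary}\label{cor:u}
The algebra $\uu$ is one-sided cellular, with basis $x^\star1_\lambda y$ for $\lambda\in\Lambda/\ell\Lambda$ and $x,y\in\mathcal{B}^+$. Its cell modules are the baby Verma modules, and Theorems \ref{thm:main}(c) and \ref{thm:bgg}(b) apply to it.\qed
\end{corollary}

For $\mathfrak{sl}_2$ this is the basis of \cite[Section 4]{ET21}.

\subsection{Failure of relative cellularity}

The blocks of the Cartan matrix of $\uu$ have rank one; in the modular case this goes back to Humphreys \cite{Hu71}. Bellamy--Thiel \cite{BT17} used such a rank one property to show that $\uu$ is not cellular. It does not by itself exclude relative cellularity, as $\mathfrak{sl}_2$ shows. We need a finer obstruction.

\begin{lemma}\label{lem:obstruction}
Suppose that the Cartan matrix of a finite-dimensional relative cellular algebra has a principal submatrix $(c\,d_\lambda d_\mu)_{\lambda,\mu\in O}$, where $c$ and the $d_\lambda$ are positive. Then all $d_\lambda$ are equal.
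\end{lemma}

\begin{proof}
We have $\Cm=\Dm^{\mathrm{T}}\Dm$, and each column $\Dm_\lambda$ of $\Dm$ has an entry $[\Delta(\lambda):L(\lambda)]=1$, by \cite[Theorem 3.23 and Proposition 3.20]{ET21}. The real vector $d_\lambda\Dm_\mu-d_\mu\Dm_\lambda$ has length zero. So $d_\mu/d_\lambda$ is an entry of $\Dm_\mu$, and hence an integer. By symmetry, so is $d_\lambda/d_\mu$.
\end{proof}

We use some standard facts about finite-dimensional $\Lambda$-graded $\uu$-modules, where $H$ acts in degree $\gamma$ through the class of $\gamma$. Call a weight \emph{restricted} if its coordinates in the $\omega_i$ lie in $\{0,\dots,\ell-1\}$, and put $\sigma=(\ell-1)\rho$. Let $Z(\gamma)$ be the graded baby Verma module of highest weight $\gamma$, and let $\hat L(\gamma)$ be its head.
\begin{enumerate}[label=(F\arabic*)]
\item The $\hat L(\gamma)$ are the simple graded modules. They stay simple when the grading is forgotten, and $\hat L(\gamma+\ell\eta)$ is a grading shift of $\hat L(\gamma)$. For restricted $\gamma$ the character $\ch\hat L(\gamma)$ is $W$-invariant.
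\item We have $\ch Z(\sigma-\gamma)=e^{-\gamma}\chi(\sigma)$, where $\chi$ denotes the Weyl character.
\item If $\hat L(\mu)$ is a composition factor of $Z(\gamma)$, then $\mu+\rho\in W(\gamma+\rho)+\ell\Lambda$.
\end{enumerate}
For the modular case see \cite[II.3 and II.9]{Ja03}. For (F1) and (F2) in the quantum case see \cite{Lu89,Lu90}. There (F3) is obtained as follows. Brauer's formula gives $\sum_w\ch Z(\sigma-w\gamma)=\sum_w\chi(\sigma-w\gamma)$. By the linkage principle \cite{An03} and the tensor product theorem \cite{Lu89}, the right side involves only the $\ch\hat L(\mu)$ with $\mu+\rho\in-W\gamma+\ell\Lambda$. There is no cancellation on the left side.

\begin{theorem}\label{thm:notrel}
The algebra $\uu$ is relative cellular if and only if the root system has rank one. In higher rank it is not Morita equivalent to any finite-dimensional relative cellular algebra.
\end{theorem}

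\begin{proof}
Rank one is treated in \cite[Section 4]{ET21}. (For odd $\ell$ it also follows from the above. Each $\uu1_\mu$ contains exactly one column of each cell, so degrees define an order $<_{1_\mu}$ on $\X$. Then (R3) follows from $1_\mu\uu1_\mu\subset\uu_0\subset\uu^\circ$.) Assume that the rank is at least two.
\medskip

\noindent\emph{Step 1: The Cartan matrix.} For restricted $\nu$, the weight $\sigma-\nu$ is restricted as well. Put $L_\nu=\hat L(\sigma-\nu)$, and let $m_\nu(\gamma)$ be its multiplicity in the graded module $Z(\sigma-\gamma)$. By comparing highest weights, and by (F3),
\begin{equation}\label{eq:m}
m_\nu(\nu)=1,\qquad m_\nu(\gamma)\neq0\ \Longrightarrow\ \gamma\leq\nu\text{ and }\gamma\in W\nu+\ell\Lambda,
\end{equation}
where $\leq$ is the dominance order. By (F1) and (F2),
\[
e^{-\gamma}\chi(\sigma)={\textstyle\sum_{\nu\text{ restricted}}\sum_{\eta\in\Lambda}}\,m_\nu(\gamma+\ell\eta)\,e^{\ell\eta}\ch L_\nu.
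\]
The characters $e^{\ell\eta}\ch L_\nu$ are linearly independent. Applying $w\in W$ and comparing the terms with $\eta=0$ gives $m_\nu(w\gamma)=m_\nu(\gamma)$.

Let $O\subset\Lambda/\ell\Lambda$ be a $W$-orbit, identified with its set of restricted representatives, and let $\nu\in O$. The ungraded multiplicity of $L_\nu$ in $Z(\sigma-\gamma)$ is $\sum_\eta m_\nu(\gamma+\ell\eta)$. It vanishes unless the class of $\gamma$ lies in $O$. By $W$-invariance it takes a constant value $d_\nu\geq1$ on $O$. Thus,
\begin{equation}\label{eq:d}
|O|\,d_\nu={\textstyle\sum_{\gamma\in\Lambda}}\,m_\nu(\gamma)\geq|W\nu|,\qquad\qquad{\textstyle\sum_{\nu\in O}}\,d_\nu\dim L_\nu=\ell^r.
\end{equation}
By Corollary \ref{cor:u}, the principal submatrix of $\Cm$ for $O$ is $(|O|\,d_\nu d_{\nu'})$.

Suppose that $\uu$ is Morita equivalent to a relative cellular algebra. The two algebras have the same Cartan matrix. By Lemma \ref{lem:obstruction}, $d_\nu=d$ is independent of $\nu\in O$. By \eqref{eq:d}, $d$ divides $\ell^r$.
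\medskip

\noindent\emph{Step 2: Choice of an orbit.} Number the simple roots so that $\alpha_1$ and $\alpha_2$ are adjacent. Then $\beta^\vee=\alpha_1^\vee+\alpha_2^\vee$ is a coroot. The restricted weight $\nu'=\rho+(\ell-2)\omega_1$ has trivial stabilizer in $W$. On the other hand, $\langle\nu',\beta^\vee\rangle=\ell$, so the reflection $s_\beta$ fixes its class modulo $\ell\Lambda$. Let $O$ be the orbit of this class. Then $|W|/|O|$ is even, and \eqref{eq:d} gives $|O|\,d\geq|W|$.

Choose a dominant weight $\nu$ of minimal length in the $W$-stable set $W\nu'+\ell\Lambda$. Recall that $(\omega_i,\omega_j)>0$ for all $i,j$. If the $i$th coordinate of $\nu$ were at least $\ell$, then $\nu-\ell\omega_i$ would be shorter. So $\nu$ is restricted, and $\nu\in O$. A dominant weight $\gamma<\nu$ is shorter than $\nu$, since
\[
|\nu|^2-|\gamma|^2=|\nu-\gamma|^2+2(\nu-\gamma,\gamma)>0.
\]
By \eqref{eq:m} and $W$-invariance, $m_\nu$ is therefore the indicator function of $W\nu$. So $|O|\,d=|W\nu|\leq|W|$.
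\medskip

\noindent\emph{Step 3: The contradiction.} Both inequalities in Step 2 must be equalities. So $d=|W|/|O|$ is even, and $\nu$ has trivial stabilizer. As $d$ divides $\ell^r$, and $\ell$ is prime or odd, we get $\ell=2$. Then $\rho$ is the only restricted weight with trivial stabilizer, so $\nu=\rho$. But the rank is at least two, so
\[
|\rho|^2-|\rho-2\omega_1|^2=4(\omega_1,\rho-\omega_1)>0.
\]
This contradicts the choice of $\nu$.
\end{proof}

\section{An extended example II: Tilting objects without an order}\label{sec:tilt}

Tilting objects in highest weight categories were classified by Ringel \cite{Ri91}. Cellular bases for their endomorphism algebras were constructed in \cite{AST18,BT22}. We adapt the lifting construction of \cite{AST18} to a setting with no order on the weights.

\subsection{The cell datum}

Consider a $\K$-linear abelian category with objects $\Delta_\lambda$ and $\nabla_\lambda$, and non-zero maps $c_\lambda\colon\Delta_\lambda\to\nabla_\lambda$, indexed by a set. Assume that
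\begin{equation}\label{eq:orth}
\Hom(\Delta_\lambda,\nabla_\mu)=\begin{cases}\K c_\lambda,&\lambda=\mu,\\0,&\lambda\neq\mu,\end{cases}\qquad\Ext^1(\Delta_\lambda,\nabla_\mu)=0\quad\text{for all }\lambda,\mu.
\end{equation}
Call an object $Y$ \emph{tilting} if it has filtrations $0=Y_0\subset\dots\subset Y_n=Y$ and $0=Y^0\subset\dots\subset Y^m=Y$ with $Y_j/Y_{j-1}\cong\Delta_{\lambda(j)}$ and $Y^i/Y^{i-1}\cong\nabla_{\mu(i)}$. We fix these isomorphisms.

\begin{theorem}\label{thm:tilting}
Let $Y$ be tilting, and let $\X$ be the set of labels that occur in both filtrations.
\begin{enumerate}
\item The algebra $\End(Y)$ has a plain one-sided cell datum on $\X$. Its cell modules are $\Delta(\lambda)=\Hom(\Delta_\lambda,Y)$ and $\Delta'(\lambda)=\Hom(Y,\nabla_\lambda)$, and its pairing is given by $hg=\phi^\lambda(h,g)c_\lambda$.
\item Suppose that $\mathrm{char}(\K)\neq2$. Let $\DD$ be a linear contravariant functor with $\DD^2=\mathrm{id}$, $\DD\Delta_\lambda=\nabla_\lambda$ and $\DD c_\lambda=c_\lambda$. If there is an isomorphism $\psi\colon Y\to\DD Y$ with $\DD\psi=\psi$, then $\End(Y)$ is one-sided cellular.
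\end{enumerate}
\end{theorem}

\begin{proof}
(a). By \eqref{eq:orth}, $\Ext^1$ vanishes from any $\Delta$-filtered object to any $\nabla$-filtered object. This provides all extensions and lifts below. Put $\M(\lambda)=\{i\mid\mu(i)=\lambda\}$ and $\N(\lambda)=\{j\mid\lambda(j)=\lambda\}$. Give $\M$ the usual order of the integers, and $\N$ the reverse order.

For $i\in\M(\lambda)$, lift $c_\lambda$ to $g_i\colon\Delta_\lambda\to Y^i$. For $j\in\N(\lambda)$, extend $c_\lambda$ to $h_j\colon Y/Y_{j-1}\to\nabla_\lambda$. By \eqref{eq:orth} and induction along the filtrations, the $g_i$ form a basis of $\Hom(\Delta_\lambda,Y)$, and the $h_j$ form a basis of $\Hom(Y,\nabla_\lambda)$.

Let $\pi\colon Y^i\to\nabla_\lambda$ be the projection. We claim that there is a map
\begin{equation}\label{eq:cij}
C_{i,j}\colon Y/Y_{j-1}\to Y^i\qquad\text{with}\qquad C_{i,j}|_{\Delta_\lambda}=g_i,\quad\pi C_{i,j}=h_j.
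\end{equation}
To see this, extend $g_i$ to $f\colon Y/Y_{j-1}\to Y^i$. Then $h_j-\pi f$ vanishes on $\Delta_\lambda$. So it factors through $Y/Y_j$, and lifts to a map $f'\colon Y/Y_j\to Y^i$. Take $C_{i,j}=f+f'$, and view it as an endomorphism of $Y$.

The left ideals $I_j=\Hom(Y/Y_{j-1},Y)$ filter $\End(Y)$. Restriction is an isomorphism of left modules $I_j/I_{j+1}\cong\Hom(\Delta_{\lambda(j)},Y)$, and it sends $C_{i,j}$ to $g_i$. So the $C_{i,j}$ form a basis, and \eqref{eq:left} holds. Dually, the right ideals $\Hom(Y,Y^i)$ have subquotients $\Hom(Y,\nabla_{\mu(i)})$, with $C_{i,j}\mapsto h_j$. This gives \eqref{eq:right}. Finally, $\phi^\lambda(h_j,g)$ is the coefficient of $g_i$ in $C_{i,j}g$, by \eqref{eq:actl}. Applying $\pi$ gives $h_jg=\phi^\lambda(h_j,g)c_\lambda$.

(b). The formula $a^\star=\psi^{-1}\DD(a)\psi$ defines an anti-involution. Use the filtration $Y^i=\psi^{-1}\DD(Y/Y_{n-i})$, and identify row $i$ with column $\bar\imath=n+1-i$. This matches the two orders. Choose $g_i=\psi^{-1}\DD(h_{\bar\imath})$. Then $C_{\bar\jmath,\bar\imath}^{\,\star}$ also satisfies \eqref{eq:cij}. Replacing $C_{i,j}$ by $\frac12(C_{i,j}+C_{\bar\jmath,\bar\imath}^{\,\star})$ makes the datum involutive.
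\end{proof}

\subsection{Some consequences}

There are no highest weights in this setting, but the main theorem supplies a substitute.

\begin{corollary}
Assume \eqref{eq:orth}, and let $Y'$ be an indecomposable summand of a tilting object. Then there is exactly one $\lambda$ such that $c_\lambda$ factors through $Y'$. This $\lambda$ determines $Y'$ up to isomorphism. The multiplicity of $Y'$ in a tilting object $Y$ is the rank of the composition pairing $\Hom(Y,\nabla_\lambda)\times\Hom(\Delta_\lambda,Y)\to\K c_\lambda$.
\end{corollary}

\begin{proof}
Let $Y'$ be the image of a primitive idempotent $e\in\End(Y)$, with $Y$ tilting. Then $c_\lambda$ factors through $Y'$ if and only if $heg\neq0$ for some $g\colon\Delta_\lambda\to Y$ and $h\colon Y\to\nabla_\lambda$. By Theorem \ref{thm:tilting}, this means that $\lambda\in\X_0$ and $eL(\lambda)\neq0$.

A primitive idempotent of a finite-dimensional algebra acts non-trivially on exactly one simple module, and this module determines it up to conjugacy. By Theorem \ref{thm:main}, the label $\lambda$ therefore exists, is unique, and determines $Y'$ among the summands of $Y$. Summands of two tilting objects can be compared inside their direct sum. The multiplicity of $Y'$ in $Y$ is $\dim L(\lambda)=\rk\phi^\lambda$, by Corollary \ref{cor:fd}. If $Y'$ is not a summand of $Y$, then $c_\lambda$ factors through no indecomposable summand of $Y$, and the pairing is zero.
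\end{proof}

\begin{example}
Take ungraded finite-dimensional $\uu$-modules. Let $\Delta_\lambda$ be the baby Verma module, and let $\nabla_\mu=\Delta'(\mu)^*$, which is coinduced from the one-dimensional $\uu^-H$-module $\K_\mu$. Over $\uu^-H$ the module $\Delta_\lambda$ is the projective cover of $\K_\lambda$, so \eqref{eq:orth} holds by adjunction. The algebra $\uu$ is Frobenius, so its left and right cell filtrations show that the regular module $\uu\cong\uu^*$ is tilting. Its endomorphism algebra is $\uu^{\mathrm{op}}\cong\uu$. By Theorem \ref{thm:notrel}, endomorphism algebras of tilting objects need not be relative cellular, even when they are one-sided cellular.
\end{example}

\end{document}
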